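\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cotype and Grothendieck's theorem]{Cotype and Grothendieck's theorem in Lipschitz-free spaces}
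\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz-free space over any series-parallel metric space has cotype $2$ and satisfies Grothendieck's theorem. The same holds over graphs whose $3$-connected minors have at most $k$ vertices, with cotype constant $O(\sqrt{\log k})$. This covers the diamond and Laakso graphs and all other recursive families obtained by edge substitution. More generally, the two properties together survive arbitrarily many gluings of graphs along edges. To our knowledge, this gives the first Lipschitz-free spaces of finite cotype which do not embed into $L_1$, and such a space can have the Daugavet property. It also follows that the Wasserstein $1$-spaces over these metric spaces are not universal, and that Bourgain's theorem on $L_1/H^1_0$ holds for the quotient of $L_1$ by any subsequence of the Haar system.
\end{abstract}

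\subjclass[2020]{Primary 46B07; Secondary 46B04, 46B85, 47B10}
\keywords{Lipschitz-free spaces; cotype; Grothendieck's theorem; Daugavet property; series-parallel graphs}

\maketitle

\section{Introduction}

A Banach space has the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for all of its rank-one operators $T$. The model example is $L_1[0,1]$, which is the Lipschitz-free space over an interval. For a complete metric space $M$, the free space $\F(M)$ has this property exactly when $M$ is a length space \cite[Theorem 3.5]{gpr}. Jung and Rueda Zoca \cite{jrz} studied the pointwise versions of the property. They found that Daugavet points and $\Delta$-points, which coincide in $L_1$, can differ in $\F(M)$. Their characterizations were extended in \cite{veeorg,aalmppv}.

These results tell us how much of the isometric geometry of $L_1$ remains when the interval is replaced by a space whose geodesics may separate and meet again. Here we ask the same question about the local theory of $L_1$. Its two basic features are that $L_1$ has \emph{cotype $2$} and that it \emph{satisfies Grothendieck's theorem}, that is, every operator from $L_1$ to a Hilbert space is absolutely summing. Few other spaces are known to share both. Quotients of $L_1$ by reflexive subspaces do, by results of Kislyakov and Pisier (see \cite[Chapter 6]{pisier}). The best known example is the following.

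\begin{theorem}[Bourgain \cite{bou84}]\label{theo:bourgain}
The space $L_1/H^1_0$ has cotype $2$ and satisfies Grothendieck's theorem.
\end{theorem}

Lipschitz-free spaces need not have finite cotype, since $\F(c_0)$ contains $c_0$ \cite{gk}. Deciding when they do is an old problem. Bourgain \cite{bou86} raised it for the plane, where it amounts to asking whether some finite metric spaces fail to embed with bounded distortion in the Wasserstein $1$-space; see \cite{ann}. Several infinite-dimensional properties of $L_1$ have recently been established in large classes of free spaces, among them Pe\l czy\'nski's property $(V^*)$ and the Dunford--Pettis property \cite{jppq,mason}, but these say nothing about cotype. As far as we know, every positive result on cotype so far comes from an embedding of $\F(M)$ into an $L_1$-space, as in \cite{godard,gartland}. No such embedding exists for the plane \cite{ns}. Nor does it exist for the simplest spaces whose geodesics separate and meet at all scales.

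\begin{theorem}[Baudier, Gartland and Schlumprecht \cite{bgs}]\label{theo:bgs}
The distortion needed to embed into $L_1$ the Wasserstein $1$-space over the $n$-th diamond graph tends to infinity with $n$.
\end{theorem}

Our main result is an analogue of Theorem \ref{theo:bourgain} for a class of free spaces which includes those of Theorem \ref{theo:bgs}.

\begin{theorem}\label{theo:main}
Let $k\geq3$. Let $M$ be a metric space each of whose finite subsets embeds isometrically in a weighted graph having no $3$-connected minor with more than $k$ vertices. Then:
\begin{enumerate}
\item $\F(M)$ has cotype $2$ with constant at most $C\sqrt{\log k}$, where $C$ is an absolute constant.
\item $\F(M)$ satisfies Grothendieck's theorem with a constant depending only on $k$.
\end{enumerate}
\end{theorem}

The case $k=3$ is that of series-parallel graphs, that is, graphs with no $K_4$ minor. Larger values of $k$ cover every family obtained by repeatedly substituting a fixed finite graph, planar or not, for edges. Free spaces over such recursive families were studied in \cite{dko,bgs}. The edge lengths in Theorem \ref{theo:main} are arbitrary.

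Behind this result is a general stability theorem. Given a class $\C$ of finite connected graphs, let $\C^\oplus$ be the smallest class which contains $\C$ and is closed under two operations:
\begin{itemize}
\item passing to a connected subgraph;
\item \emph{gluing}, that is, forming $G_1\cup G_2$ when $G_1\cap G_2$ is a single vertex or a single edge with its endpoints.
\end{itemize}

\begin{theorem}\label{theo:stability}
Suppose that the free spaces over the graphs of $\C$, with all possible edge lengths, have cotype $2$ and satisfy Grothendieck's theorem with a common constant. Then the same is true for $\C^\oplus$.
\end{theorem}

The point is that the constant does not grow with the number of gluings. By Theorem \ref{theo:bgs}, the corresponding statement for embeddability into $L_1$ is false.

The paper is organized as follows. In Section \ref{sect:notation} we translate the two properties into the problem of writing a Lipschitz map into $\ell_2^n$ as the Rademacher projection of a Lipschitz map into $L_\infty$. This translation, and the use of truncation followed by iteration, go back to the work of Bourgain, Maurey and Pisier; see \cite{bou84,pisier}. Section \ref{sect:lifting} contains the new step. We define a norm on $L_\infty$ by means of a barrier function, and show that a lifting prescribed on one edge extends to a whole graph \emph{with no increase of its constant}. Working with an invariant convex set is in the spirit of Burkholder's method \cite{burkholder}, and cancelling the first-order term of each perturbation is reminiscent of Uchiyama's construction \cite{uchiyama}. In Section \ref{sect:cotype} we prove Theorems \ref{theo:main} and \ref{theo:stability}, and apply them to the Daugavet property, to Wasserstein spaces and to the Haar system. We do not settle Bourgain's problem for the plane; see Remark \ref{rem:limits}.

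\section{Notation and preliminary results}\label{sect:notation}

All Banach spaces are real. If $M$ is a metric space with a base point $0$, then $\Lip(M)$ is the space of Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. Its predual $\F(M)$ is the closed span of the evaluations $\delta_x$. We use two standard facts \cite{weaver}. First, a Lipschitz map $u$ into a Banach space with $u(0)=0$ corresponds to an operator $T$ on $\F(M)$, of the same norm, with $T\delta_x=u(x)$. Second, $\F(A)$ is isometrically a subspace of $\F(M)$ whenever $0\in A\subseteq M$.

Given $n$, let $\Omega=\{-1,1\}^n$ carry the uniform probability $\mathbb P$, and let $r_1,\dots,r_n$ be the coordinate functions. We write $L_p=L_p(\Omega)$ in this section and the next, and $|\cdot|$ for the norm of $\ell_2^n$. Put
\[
Ja=\sum_{i=1}^n a_ir_i\quad(a\in\ell_2^n),\qquad Qy=\big(\E\, yr_i\big)_{i=1}^n\quad(y\in L_\infty).
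\]
Then $QJ$ is the identity, $|Qy|\leq\|y\|_2$, and
\begin{equation}\label{eq:khin}
\|Ja\|_4\leq3^{1/4}|a|,\qquad |Qy|\leq 2\|y\|_{4/3},\qquad \mathbb P\big(|Ja|>t|a|\big)\leq2e^{-t^2/2}.
\end{equation}
The second inequality follows from the first by duality.

A Banach space $X$ has \emph{cotype $2$ with constant $K$} if
\[
\Big(\sum_i\|x_i\|^2\Big)^{1/2}\leq K\,\E\Big\|\sum_i r_ix_i\Big\|
\]
for all finite families in $X$. It \emph{satisfies Grothendieck's theorem with constant $K$} if
\[
\sum_i\|Tx_i\|\leq K\|T\|\sup_{x^*\in B_{X^*}}\sum_i|x^*(x_i)|
\]
for all finite families and all operators $T$ from $X$ to a Hilbert space. With the usual notation $\pi_p$ for the $p$-summing norm \cite{djt}, this reads $\pi_1(T)\leq K\|T\|$. Both properties pass, with the same constant, from an upward directed family of subspaces with dense union to the whole space.

Graphs are finite, simple and connected. A \emph{weighted graph} $(G,\ell)$ is a graph with positive edge lengths $\ell(e)$, regarded as a metric space with the shortest-path distance on its vertices. A map on $(G,\ell)$ is $1$-Lipschitz if and only if it changes by at most $\ell(e)$ across each edge $e$. We orient the edges arbitrarily. For a map $u$ on the vertices and an edge $e=(p,q)$, we write $\nabla u(e)=u(p)-u(q)$. Equalities and inequalities involving $\nabla$ are meant to hold on every edge.

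\begin{definition}
Let $\lambda,\kappa\geq1$. A graph $G$ is \emph{$(\lambda,\kappa)$-liftable} if, for every $n$ and every $u\colon G\to\ell_2^n$, there is $f\colon G\to L_\infty$ such that
\[
Q\nabla f=\nabla u,\qquad \|\nabla f\|_\infty\leq\lambda|\nabla u|,\qquad \|\nabla f\|_2\leq\kappa|\nabla u|.
\]
\end{definition}

The next proposition explains the definition. Its arguments are classical; compare \cite[Chapter 6]{pisier}.

\begin{proposition}\label{prop:equiv}
Let $G$ be a graph.
\begin{enumerate}
\item If $G$ is $(\lambda,\kappa)$-liftable then, for all edge lengths $\ell$, the space $\F(G,\ell)$ has cotype $2$ with constant $\lambda$ and satisfies Grothendieck's theorem with constant $4\lambda\kappa$.
\item If, for all $\ell$, the space $\F(G,\ell)$ has cotype $2$ and satisfies Grothendieck's theorem with constant $K$, then $G$ is $(\lambda,\lambda)$-liftable for some $\lambda$ depending only on $K$.
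\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=\F(G,\ell)$.

(1) Let $T\colon X\to\ell_2^n$ have norm at most one. Lift $u(p)=T\delta_p$ to a map $f$, which we may assume vanishes at the base point. Each function $f_\omega=f(\cdot)(\omega)$ is $\lambda$-Lipschitz, and $f$ is $\kappa$-Lipschitz as a map into $L_2$. Hence $(Ux)(\omega)=\langle f_\omega,x\rangle$ defines an operator with
\begin{equation}\label{eq:factor}
T=QU,\qquad \|U\colon X\to L_2\|\leq\kappa.
\end{equation}

Given $x_1,\dots,x_n\in X$, choose norm-one functionals $x_i^*$ with $x_i^*(x_i)=\|x_i\|$. Choose scalars $t_i$ with $\sum t_i^2=1$ and $\sum t_i\|x_i\|=(\sum\|x_i\|^2)^{1/2}$. Applying the above to $T=(t_ix_i^*)_{i=1}^n$ gives
\[
\Big(\sum_i\|x_i\|^2\Big)^{1/2}=\sum_i(Tx_i)_i=\E\Big\langle f_\omega,\sum_ir_i(\omega)x_i\Big\rangle\leq\lambda\,\E\Big\|\sum_ir_ix_i\Big\|.
\]

For Grothendieck's theorem we use Maurey's extrapolation argument. Let $K_0$ be the best constant, which is finite because $X$ is finite-dimensional. Let $\|T\|\leq1$, and suppose that $\sum_j|x^*(x_j)|\leq1$ for all $x^*\in B_{X^*}$. Then
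\[
\sum_j\|Ux_j\|_1=\E\sum_j|\langle f_\omega,x_j\rangle|\leq\lambda,\qquad \sum_j\|Ux_j\|_2\leq K_0\kappa.
\]
By \eqref{eq:khin}, \eqref{eq:factor} and H\"older's inequality,
\[
\sum_j|Tx_j|\leq2\sum_j\|Ux_j\|_1^{1/2}\|Ux_j\|_2^{1/2}\leq2(\lambda\kappa K_0)^{1/2}.
\]
Thus $K_0\leq2(\lambda\kappa K_0)^{1/2}$, that is, $K_0\leq4\lambda\kappa$.

(2) Let $u\colon G\to\ell_2^n$ vanish at the base point, let $\eta>0$, and put $\ell=|\nabla u|+\eta$. The operator $T\colon X\to\ell_2^n$ associated with $u$ has norm at most one, so $\pi_2(T)\leq\pi_1(T)\leq K$.

Given $x_1,\dots,x_n\in X$, let $v\colon\ell_2^n\to X$ send the $i$-th basis vector to $x_i$. Since $X$ has cotype $2$, the norm $\pi_2(v)$ is at most a constant times the Gaussian average of $(x_i)$, and Gaussian and Rademacher averages in $X$ are equivalent. Both constants depend only on $K$; see \cite[Chapter 12]{djt}. Therefore, for some $\lambda=\lambda(K)\geq1$,
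\[
\Big|\sum_i(Tx_i)_i\Big|=|\operatorname{tr}(Tv)|\leq\pi_2(T)\pi_2(v)\leq\lambda\,\E\Big\|\sum_ir_ix_i\Big\|.
\]
By the Hahn--Banach theorem, the functional $\sum r_ix_i\mapsto\sum(Tx_i)_i$ extends to $L_1(\Omega;X)$ with norm at most $\lambda$. The extension is given by $\lambda$-Lipschitz functions $f_\omega$, $\omega\in\Omega$, which vanish at the base point. The map $f(p)(\omega)=f_\omega(p)$ satisfies $Qf=u$ and $\|\nabla f\|_\infty\leq\lambda(|\nabla u|+\eta)$. Now let $\eta\to0$ and use compactness.
\end{proof}

Approximate liftings can be corrected by iteration.

\begin{lemma}\label{lemma:iteration}
Let $G$ be a graph and let $P\colon L_\infty\to\ell_2^n$ be linear. Suppose that for every $u\colon G\to\ell_2^n$ there is $f\colon G\to L_\infty$ with
\[
|\nabla u-P\nabla f|\leq\tfrac12|\nabla u|,\qquad\|\nabla f\|_\infty\leq\lambda|\nabla u|,\qquad\|\nabla f\|_2\leq\kappa|\nabla u|.
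\]
Then for every $u$ there is $f$ with $P\nabla f=\nabla u$, $\|\nabla f\|_\infty\leq2\lambda|\nabla u|$ and $\|\nabla f\|_2\leq2\kappa|\nabla u|$.
\end{lemma}

\begin{proof}
Put $u_0=u$. Given $u_j$, let $f_j$ be the map provided by the hypothesis, normalized to vanish at a fixed vertex, and put $u_{j+1}=u_j-Pf_j$. Then $|\nabla u_j|\leq2^{-j}|\nabla u|$. Since $G$ is connected, the series $f=\sum_jf_j$ converges, and its sum has the required properties.
\end{proof}

\begin{lemma}\label{lemma:complete}
Let $k\geq2$ and $t_k=\sqrt{2\log(48k^2)}$. The complete graph $K_k$ is $(2t_k,2)$-liftable.
\end{lemma}

\begin{proof}
Given $u$, let $A\subseteq\Omega$ be the set where $|J\nabla u(e)|\leq t_k|\nabla u(e)|$ for all edges $e$. By \eqref{eq:khin}, $\mathbb P(A^c)\leq k^2e^{-t_k^2/2}=1/48$. The map $f=\mathbf 1_AJu$ satisfies $\|\nabla f\|_\infty\leq t_k|\nabla u|$ and $\|\nabla f\|_2\leq|\nabla u|$. Moreover,
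\[
|\nabla u-Q\nabla f|\leq\|\mathbf 1_{A^c}J\nabla u\|_2\leq(3/48)^{1/4}|\nabla u|=\tfrac12|\nabla u|.
\]
Apply Lemma \ref{lemma:iteration} with $P=Q$.
\end{proof}

We finish the preliminaries with a simple form of Tutte's decomposition of a graph.

\begin{lemma}\label{lemma:tutte}
Let $k\geq3$. A graph $G$ having no $3$-connected minor with more than $k$ vertices belongs to $\{K_k\}^\oplus$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If there are at most $k$, then $G$ is a subgraph of $K_k$. Otherwise $G$ is not $3$-connected. If it has a cut vertex, it is a gluing of two smaller subgraphs.

If it has none, then $G=G_1\cup G_2$, where $G_1$ and $G_2$ have exactly two common vertices $p,q$, and each has some further vertex. As $G$ is $2$-connected, each $G_i$ contains a path from $p$ to $q$. Hence $G_1+pq$ and $G_2+pq$ are smaller connected minors of $G$, and $G$ is a subgraph of their gluing.
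\end{proof}

\section{Lifting Lipschitz maps}\label{sect:lifting}

This section is devoted to the following result.

\begin{theorem}\label{theo:gluing}
Suppose that every graph in $\C$ is $(\lambda,\kappa)$-liftable, and put $\mu=\max\{\lambda,200\kappa^3\}$. Then every graph in $\C^\oplus$ is $(100\mu,100\kappa)$-liftable.
\end{theorem}

When two graphs are glued along an edge, a lifting on the first one prescribes the increment of the lifting on that edge. We must extend it to the second graph without any loss, since a loss would accumulate over successive gluings. We therefore look for a norm on $L_\infty$ in which an extension is free of cost. It will be defined by the barrier function
\[
\Theta(t)=\frac{t^2}{1-t^2}=\frac1{1-t^2}-1\qquad(|t|<1).
\]

\begin{lemma}\label{lemma:pointwise}
Let $|y|<1$, $s=1-y^2$, $|z|\leq1/16$ and $\alpha^2+\beta^2=1$. Then $w=\alpha y+\beta sz$ satisfies $|w|<1$ and
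\[
\Theta(w)\leq\Big(1-\frac{\beta^2}2\Big)\Theta(y)+2\alpha\beta\,\frac{yz}s+19\beta^2z^2.
\]
\end{lemma}

\begin{proof}
We have $1-w^2=N-D$, where
\[
N=1-\alpha^2y^2=s+\beta^2y^2,\qquad D=2\alpha\beta syz+\beta^2s^2z^2.
\]
Here $s\leq N\leq1$ and $|D|\leq3s|\beta z|\leq N/2$. Thus $|w|<1$ and
\begin{equation}\label{eq:expand}
1+\Theta(w)=\frac1{N-D}\leq\frac1N+\frac D{N^2}+\frac{2D^2}{N^3}.
\end{equation}
Put
\[
\Gamma=\frac1s-\frac1N=\frac{\beta^2y^2}{sN}\geq\beta^2\Theta(y).
\]
Then $1/N=1+\Theta(y)-\Gamma$, and
\[
0\leq\frac1s-\frac s{N^2}=\Gamma\,\frac{N+s}N\leq2\Gamma.
\]
Consequently,
\[
\frac D{N^2}\leq2\alpha\beta\,\frac{yz}s+4|z|\Gamma+\frac{\beta^2z^2}s,\qquad \frac{2D^2}{N^3}\leq\frac{18\beta^2z^2}s.
\]
Since $4|z|\leq1/4$, substitution in \eqref{eq:expand} gives
\[
\Theta(w)\leq\Theta(y)-\frac34\beta^2\Theta(y)+2\alpha\beta\,\frac{yz}s+\frac{19\beta^2z^2}s.
\]
Finally, $19z^2/s=19z^2+19z^2\Theta(y)\leq19z^2+\Theta(y)/4$.
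\end{proof}

Fix $n$ and $\eps\in(0,1)$. The set
\[
B_\Theta=\{y\in L_\infty:\ \|y\|_\infty<1,\ \E\,\Theta(y)\leq\eps\}
\]
is a closed, bounded, convex and symmetric neighbourhood of zero in the finite-dimensional space $L_\infty$. It is thus the unit ball of a norm $\|\cdot\|_\Theta$. We also put
\[
\nn{y}=\max\big\{\|y\|_\infty,\ \eps^{-1/2}\|y\|_2\big\}.
\]
Since $\Theta(t)\geq t^2$, we have
\begin{equation}\label{eq:compare}
\nn{y}\leq\|y\|_\Theta.
\end{equation}

The next lemma is the key to the paper. Given $y\in B_\Theta$, it modifies an arbitrary function, linearly and with little effect on its Rademacher coefficients, so that adding it to $y$ changes the norm only at second order.

\begin{lemma}\label{lemma:key}
For every $y\in B_\Theta$ there is a linear operator $S\colon L_\infty\to L_\infty$ such that, for all $\alpha\in\mathbb R$ and $\zeta\in L_\infty$,
\begin{align}
\|\alpha y+S\zeta\|_\Theta&\leq\big(\alpha^2+(50\nn{\zeta})^2\big)^{1/2},\label{eq:pythagoras}\\
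|QS\zeta-Q\zeta|&\leq\big(6\eps^{3/4}+2|Qy|\big)\nn{\zeta}.\label{eq:error}
\end{align}
For $y=0$ we can take $S$ to be the identity.
\end{lemma}

\begin{proof}
Let $s=1-y^2$ and define
\[
c(\zeta)=\frac1\eps\,\E\,\frac{y\zeta}s,\qquad S\zeta=s\cdot\big(\zeta-c(\zeta)y\big).
\]
This is the identity when $y=0$. Since $|y|/s=|y|(1+\Theta(y))\leq|y|+\Theta(y)$, we get
\begin{equation}\label{eq:c}
|c(\zeta)|\leq\frac1\eps\big(\|y\|_2\|\zeta\|_2+\|\zeta\|_\infty\,\E\,\Theta(y)\big)\leq2\nn{\zeta}.
\end{equation}

By homogeneity, \eqref{eq:pythagoras} will follow once we show that $w=\alpha y+\beta S\zeta$ belongs to $B_\Theta$ whenever $\alpha^2+\beta^2=1$ and $\nn{\zeta}\leq1/50$. Write $c=c(\zeta)$ and $z=\zeta-cy$, so that $w=\alpha y+\beta sz$. By \eqref{eq:compare} and \eqref{eq:c},
\[
|c|\leq\frac1{25},\qquad \nn{z}\leq\frac3{50}<\frac1{16},\qquad 19\,\E z^2\leq\frac\eps{10}.
\]
Write $\E\,\Theta(y)=(1-\sigma)\eps$, where $0\leq\sigma\leq1$. As $y^2/s=\Theta(y)$,
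\[
\E\,\frac{yz}s=c\eps-c\,\E\,\Theta(y)=c\sigma\eps.
\]
In particular, the first-order term vanishes when $y$ lies on the boundary of $B_\Theta$. Lemma \ref{lemma:pointwise}, applied at each point of $\Omega$, gives $\|w\|_\infty<1$ and
\begin{align*}
\frac1\eps\,\E\,\Theta(w)&\leq\Big(1-\frac{\beta^2}2\Big)(1-\sigma)+2|\beta c|\sigma+\frac{\beta^2}{10}\\
&\leq\Big(1-\frac{\beta^2}2-\frac\sigma2\Big)+\Big(\frac\sigma2+2\beta^2c^2\Big)+\frac{\beta^2}{10}\leq1.
\end{align*}
This proves \eqref{eq:pythagoras}.

For \eqref{eq:error}, observe that
\[
S\zeta-\zeta=-y^2\zeta-c(\zeta)y+c(\zeta)y^3.
\]
We have $\E|y|^p\leq\eps$ for all $p\geq2$. Hence \eqref{eq:khin} and H\"older's inequality give
\[
|Q(y^2\zeta)|\leq2\|y^2\|_4\|\zeta\|_2\leq2\eps^{3/4}\nn{\zeta},\qquad |Q(y^3)|\leq2(\E y^4)^{3/4}\leq2\eps^{3/4}.
\]
Together with \eqref{eq:c}, these estimates yield \eqref{eq:error}.
\end{proof}

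\begin{proof}[Proof of Theorem \ref{theo:gluing}]
Fix $n$, and use the norms above with $\eps=(\kappa/\mu)^2$. Put $R=100\mu$. These choices have two consequences. First, for any $\zeta\in L_\infty$ and $t\geq0$,
\begin{equation}\label{eq:choice1}
\|\zeta\|_\infty\leq\lambda t\ \text{ and }\ \|\zeta\|_2\leq\kappa t\quad\Longrightarrow\quad\nn{\zeta}\leq\mu t.
\end{equation}
Second,
\begin{equation}\label{eq:choice2}
\Big(6\eps^{3/4}+\frac2R\Big)\mu=6\Big(\frac{\kappa^3}\mu\Big)^{1/2}+\frac1{50}\leq\frac6{\sqrt{200}}+\frac1{50}<\frac12.
\end{equation}

For $a\in\ell_2^n$, let
\[
\mathcal K(a)=\{y\in L_\infty:\ Qy=a,\ \|y\|_\Theta\leq R|a|\}.
\]
Note that $\mathcal K(-a)=-\mathcal K(a)$, so orientations play no role. Given $u\colon G\to\ell_2^n$, we call $f\colon G\to L_\infty$ \emph{admissible} if $\nabla f(e)\in\mathcal K(\nabla u(e))$ for every edge $e$. We call $G$ \emph{good} if the following hold for every $u$:
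\begin{enumerate}
\item[(a)] There is an admissible map.
\item[(b)] For every edge $e_0$ and every $y\in\mathcal K(\nabla u(e_0))$, there is an admissible map $f$ with $\nabla f(e_0)=y$.
\end{enumerate}
By \eqref{eq:compare}, an admissible map satisfies
\[
\|\nabla f\|_\infty\leq100\mu|\nabla u|,\qquad\|\nabla f\|_2\leq\eps^{1/2}R|\nabla u|=100\kappa|\nabla u|.
\]
It is therefore enough to show that every graph in $\C^\oplus$ is good.

\medskip
\noindent\textbf{STEP I.} \emph{Every $G\in\C$ is good.}

Let $f$ be a lifting of $u$ with constants $(\lambda,\kappa)$. By \eqref{eq:choice1} and the case $y=0$ of Lemma \ref{lemma:key}, we have $\|\nabla f\|_\Theta\leq50\mu|\nabla u|$. This proves (a). It also proves (b) when $\nabla u(e_0)=0$, because $\mathcal K(0)=\{0\}$.

Suppose now that $a=\nabla u(e_0)\neq0$ and $y\in\mathcal K(a)$. Put
\[
a_0=\frac a{|a|},\qquad y_0=\frac y{R|a|},
\]
so that $y_0\in B_\Theta$ and $Qy_0=a_0/R$. Let $S$ be the operator which Lemma \ref{lemma:key} associates with $y_0$. Take any map $v\colon G\to\ell_2^n$, and let $\zeta$ be a lifting of $v$ with constants $(\lambda,\kappa)$. By \eqref{eq:error}, \eqref{eq:choice1} and \eqref{eq:choice2},
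\[
|\nabla v-QS\nabla\zeta|=|Q\nabla\zeta-QS\nabla\zeta|\leq\tfrac12|\nabla v|.
\]
Thus Lemma \ref{lemma:iteration} applies with $P=QS$.

Decompose $u=ha_0+u^\perp$, where $h=\langle u,a_0\rangle$ and $u^\perp$ takes values in the orthogonal complement of $a_0$. Lemma \ref{lemma:iteration} and \eqref{eq:choice1} provide $\zeta\colon G\to L_\infty$ with
\[
QS\nabla\zeta=\nabla u^\perp,\qquad\nn{\nabla\zeta}\leq2\mu|\nabla u^\perp|.
\]
Define $f=Rhy_0+S\zeta$. Then $Q\nabla f=(\nabla h)a_0+\nabla u^\perp=\nabla u$. By \eqref{eq:pythagoras},
\[
\|\nabla f\|_\Theta^2\leq R^2(\nabla h)^2+(100\mu)^2|\nabla u^\perp|^2=R^2|\nabla u|^2,
\]
so $f$ is admissible. On the edge $e_0$ we have $\nabla h=|a|$ and $\nabla u^\perp=0$, and hence $\nabla\zeta=0$. Therefore $\nabla f(e_0)=R|a|y_0=y$.

\medskip
\noindent\textbf{STEP II.} \emph{Connected subgraphs and gluings of good graphs are good.}

For a subgraph, extend $u$ arbitrarily to the whole graph, and then restrict an admissible map.

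Let $G=G_1\cup G_2$ be a gluing of good graphs. If an edge $e_0$ and a value $y$ are prescribed, we may assume that $e_0$ lies in $G_1$. Choose an admissible map $f_1$ on $G_1$, with $\nabla f_1(e_0)=y$ if this is required. If $G_1\cap G_2$ is a vertex, choose any admissible map $f_2$ on $G_2$. If it is an edge $e_1$, then $\nabla f_1(e_1)\in\mathcal K(\nabla u(e_1))$, and (b) gives an admissible map $f_2$ on $G_2$ with $\nabla f_2(e_1)=\nabla f_1(e_1)$. In both cases, adding a fixed element of $L_\infty$ to $f_2$ makes it agree with $f_1$ on $G_1\cap G_2$. The two maps then combine to the required admissible map on $G$.
\end{proof}

\section{Cotype and Grothendieck's theorem}\label{sect:cotype}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{theo:stability}]
By Proposition \ref{prop:equiv}(2), the graphs in $\C$ are liftable with common constants. By Theorem \ref{theo:gluing}, so are the graphs in $\C^\oplus$. Proposition \ref{prop:equiv}(1) completes the proof.
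\end{proof}

\begin{proposition}\label{prop:graphs}
There is an absolute constant $C$ with the following property. If $k\geq3$ and $G\in\{K_k\}^\oplus$ then, for all edge lengths $\ell$, the space $\F(G,\ell)$ has cotype $2$ and satisfies Grothendieck's theorem with constant $C\sqrt{\log k}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:complete} and Theorem \ref{theo:gluing}, the graph $G$ is $(\lambda,200)$-liftable with $\lambda=100\max\{2t_k,1600\}$. Apply Proposition \ref{prop:equiv}(1).
\end{proof}

To pass from graphs to their subsets in Grothendieck's theorem, we use the extension theorem of Lee and Naor \cite{ln}. It provides, for each $r$, a constant $L_r$ such that every $1$-Lipschitz map from a subset of a weighted graph with no $K_r$ minor into a Banach space extends to an $L_r$-Lipschitz map on the whole graph.

\begin{proof}[Proof of Theorem \ref{theo:main}]
It suffices to obtain the stated constants for $\F(A)$, where $A$ is a finite subset of $M$ containing the base point. By hypothesis and Lemma \ref{lemma:tutte}, we may regard $A$ as a subset of a weighted graph $(G,\ell)$, where $G\in\{K_k\}^\oplus$ and $G$ has no $K_{k+1}$ minor. Then $\F(A)$ is a subspace of $\F(G,\ell)$, so (1) follows from Proposition \ref{prop:graphs}.

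By the theorem of Lee and Naor, every operator $T$ from $\F(A)$ to a Hilbert space extends to $\F(G,\ell)$ with norm at most $L_{k+1}\|T\|$. Hence $\pi_1(T)\leq CL_{k+1}\sqrt{\log k}\,\|T\|$, which proves (2).
\end{proof}

\begin{example}\label{exam:recursive}
Let $H$ be a graph with $k\geq3$ vertices, two of which are distinguished. Let $G_0$ be a single edge. Obtain $G_{n+1}$ by replacing every edge of $G_n$ with a copy of $H$ attached at the distinguished vertices. Each replacement can be carried out by gluing a copy of $K_k$ along the edge and then passing to a subgraph. Thus every $G_n$ belongs to $\{K_k\}^\oplus$, and the spaces $\F(G_n,\ell)$ have cotype $2$ and satisfy Grothendieck's theorem uniformly in $n$ and $\ell$. The diamond graphs and the Laakso graphs are particular cases.
\end{example}

We now return to the Daugavet property.

\begin{corollary}\label{coro:diamond}
There is a compact length space $M$ such that $\F(M)$ has the Daugavet property, has cotype $2$ and satisfies Grothendieck's theorem, but is not isomorphic to a subspace of any $L_1$-space.
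\end{corollary}

\begin{proof}
Let $D_n$ be the $n$-th diamond graph, with edges of length $2^{-n}$. It is obtained in Example \ref{exam:recursive} by taking $H$ to be a $4$-cycle with two opposite vertices distinguished. The vertex set of $D_n$ is isometrically contained in that of $D_{n+1}$. Let $M$ be the completion of their union.

The finite set $D_n$ is a $2^{-n}$-net in $M$, so $M$ is compact. Any two points of $D_n$ have a midpoint in $D_{n+1}$, so $M$ is a length space. By \cite[Theorem 3.5]{gpr}, $\F(M)$ has the Daugavet property. The increasing union of the spaces $\F(D_n)$ is dense in $\F(M)$, so Proposition \ref{prop:graphs} gives cotype $2$ and Grothendieck's theorem. Finally, by Kantorovich duality, $\F(M)$ contains isometrically the Wasserstein $1$-space over each $D_n$. Theorem \ref{theo:bgs} therefore rules out an embedding into an $L_1$-space.
\end{proof}

A metric space is called \emph{universal} if all finite metric spaces embed in it with uniformly bounded distortion. For the spaces considered here, Bourgain's universality question has the following answer.

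\begin{corollary}
If $M$ is as in Theorem \ref{theo:main}, then the Wasserstein $1$-space over $M$ is not universal.
\end{corollary}

\begin{proof}
The finitely supported probability measures are dense in this space, and they embed isometrically in $\F(M)$. A Banach space of finite cotype is not universal, by the theorem of Mendel and Naor \cite{mn}.
\end{proof}

Dilworth, Kutzarova and Ostrovskii \cite{dko} identified the free spaces over the diamond graphs with quotients of $L_1$ by spans of Haar functions. Reversing this identification, we obtain a martingale counterpart of Theorem \ref{theo:bourgain}. We write $h_I$ for the Haar function of a dyadic interval $I\subseteq[0,1]$.

\begin{corollary}\label{coro:haar}
Let $\mathcal A$ be any set of dyadic intervals, and let $Z$ be the closed span of $\{h_I:I\in\mathcal A\}$ in $L_1[0,1]$. Then $L_1[0,1]/Z$ has cotype $2$ and satisfies Grothendieck's theorem, with absolute constants.
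\end{corollary}

\begin{proof}
Let $Y_N\subseteq L_1[0,1]$ be the space of functions which are constant on the dyadic intervals of length $2^{-N}$, and let $Z_N=Z\cap Y_N$. The conditional expectation onto $Y_N$ maps $Z$ onto $Z_N$, which is spanned by the functions $h_I$ with $I\in\mathcal A$ and $|I|>2^{-N}$. Hence the spaces $Y_N/Z_N$ form an increasing sequence of isometric subspaces of $L_1[0,1]/Z$ with dense union.

Start with an oriented edge $e_{[0,1]}$ of length one. Successively, for each dyadic interval $I$ with $|I|>2^{-N}$, replace $e_I$ by two edges indexed by the halves of $I$ and oriented like $e_I$:
\begin{itemize}
\item if $I\in\mathcal A$, put them in parallel, each with the length of $e_I$;
\item if $I\notin\mathcal A$, put them in series, each with half the length of $e_I$.
\end{itemize}
After identifying multiple edges, we obtain a weighted graph $G_N\in\{K_3\}^\oplus$.

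Given $g\in\Lip(G_N)$, let $\varphi$ be the step function whose value on an interval $I$ of length $2^{-N}$ is the slope of $g$ along $e_I$. By backward induction, for every dyadic $I$ with $|I|\geq2^{-N}$, the slope of $g$ between the endpoints of $e_I$ is the mean of $\varphi$ over $I$. The only constraint on $\varphi$ is that parallel edges have equal slopes, that is, $\int\varphi h_I=0$ for $I\in\mathcal A$. Thus $g\mapsto\varphi$ is an isometry of $\Lip(G_N)$ onto $(Y_N/Z_N)^*$. So $Y_N/Z_N$ is isometric to $\F(G_N)$, and Proposition \ref{prop:graphs} applies.
\end{proof}

\begin{remark}
The constant in Theorem \ref{theo:main}(1) must tend to infinity with $k$. Indeed, every metric space with $k$ points is a weighted complete graph on $k$ vertices, while $\F(c_0)$ has no finite cotype.
\end{remark}

\begin{remark}\label{rem:limits}
Our proof uses that two glued graphs share at most two vertices, so that only one increment of the lifting is prescribed. With three common vertices, the operator $S$ of Lemma \ref{lemma:key} would have to serve a whole two-dimensional space of functions $y$ at once. We do not know whether Theorem \ref{theo:main} extends to all graphs of bounded treewidth, or to planar graphs. In particular, the argument does not decide whether $\F(\mathbb R^2)$ has finite cotype.
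\end{remark}

\end{document}
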